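\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\h}{\mathfrak h}
\newcommand{\key}{\kappa}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\sgn}{\mathbf{sign}}
\newcommand{\att}{\mathbf{att}}
\newcommand{\free}{\mathbf{free}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\GapP}{\mathsf{GapP}}

\title{Broken Snakes and the Flagged Inverse Kostka Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform Ehrhard's expansion of key polynomials into complete flagged homogeneous polynomials by $n-1$ parameters, obtaining a cancellation-free Tokuyama formula for every key polynomial. We then find all shapes for which Ehrhard's undeformed expansion is cancellation-free, and prove that its coefficients admit a cancellation-free counting rule for all shapes if and only if $\mathsf{UP}=\mathsf{PP}$.
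\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Schur polynomial has a positive expansion into monomials, indexed by tableaux, and a signed expansion into complete homogeneous symmetric polynomials, indexed by the special rim hook tabloids of E\u{g}ecio\u{g}lu and Remmel \cite{ER90}. The second is a form of the Weyl character formula, and an identity of Tokuyama \cite{Tok88} interpolates between the two. The key polynomials $\key_\bb$ of Demazure \cite{Dem74} extend the Schur polynomials, which correspond to weakly increasing $\bb$, to a basis for all polynomials.

Ehrhard \cite{Ehr23} carried the signed expansion over to this setting. He introduced the basis $\h_\ba=\prod_i h_{a_i}(x_1,\ldots,x_i)$ and proved that the coefficient $\tilde K^{-1}_{\ba\bb}$ of $\h_\ba$ in $\key_\bb$ is the signed number of special snake tabloids of shape $\bb$ and weight $\ba$ \cite[Thm~7.6]{Ehr23}. He showed that no terms cancel when $\bb$ is weakly increasing \cite[Thm~7.8]{Ehr23}, and that some do when $\bb=(2,4,3)$. We strengthen both theorems.

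First we allow snakes to be disconnected. Theorem \ref{thm:main} states that
\[
\key_\bb\prod_{i<j}(1+t_ix_i/x_j)=\sum_{U=(S_1,\ldots,S_n)}x^{\wt(U)}\prod_{i<n}t_i^{\att(S_i)}(1+t_i)^{\free(S_i)}
\]
for every $\bb$, where $U$ runs over what we call broken snake tabloids. Nothing cancels on the right. The identity gives Ehrhard's theorem at $t_i=-1$, the monomial expansion at $t_i=0$, and Tokuyama's formula when $\bb$ is weakly increasing. Its proof also yields a Murnaghan--Nakayama rule for key polynomials in terms of snakes, a connection suggested in \cite{Ehr23}.

We then settle the question of cancellation at $t_i=-1$. Theorem \ref{thm:classify} lists all the shapes for which Ehrhard's formula is cancellation-free. One might hope that a different formula handles the other shapes, but Theorem \ref{thm:gap} shows that the numbers $\tilde K^{-1}_{\ba\bb}$ realize every $\GapP$ function, even when the parts of $\bb$ differ by at most one. Consequently a cancellation-free rule exists if and only if $\mathsf{UP}=\mathsf{PP}$, an equality that would collapse the polynomial hierarchy to $\mathsf{NP}$.

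The plan of combining a branching rule with a Pieri rule is Tokuyama's. For key polynomials, rules of these two kinds appear in \cite{XXZ24} and \cite{HLMvW11}; we prove the forms we need. Multiparameter versions of the Schur case are in \cite{HK07,BBF11}. Pusk\'as \cite{Pus16} extends Tokuyama's formula differently, to sums of Demazure--Lusztig operators, and Tewari \cite{Tew14} gives a Murnaghan--Nakayama rule for noncommutative Schur functions with shapes resembling snakes. Our use of complexity theory to exclude a combinatorial rule follows the work of Ikenmeyer, Pak and Panova on symmetric group characters \cite{IPP22}.

Section \ref{sec:basis} defines the deformed basis, and Section \ref{sec:broken} introduces broken snakes. The expansion is proved in Section \ref{sec:main}. Sections \ref{sec:cancel} and \ref{sec:complexity}, which are independent of each other, treat cancellation and complexity.

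\section{Deformed Flagged Homogeneous Polynomials}\label{sec:basis}

For $\ba\in\Z^n$ we write $|\ba|=\sum_i a_i$ and $x^\ba=\prod_i x_i^{a_i}$. The coefficient of $x^\ba$ in a Laurent polynomial $f$ is $[x^\ba]f$, and its constant term is $\CT(f)$. The \newword{polynomial part} of $f$ is the sum of its terms with no negative exponent. Let $q_1,\ldots,q_{n-1}$ be indeterminates, related to those of the introduction by $q_i=-t_i$.

\begin{definition}
For $\ba\in\N^n$ set
\[
\h^q_\ba=\prod_{j=1}^n h_{a_j}(q_1x_1,\ldots,q_{j-1}x_{j-1},x_j),
\qquad
\Delta^q=\prod_{i<j}(1-q_ix_i/x_j).
\]
We omit the superscript when every $q_i=1$.
\end{definition}

These polynomials interpolate between the monomials and Ehrhard's basis. Similar bases are used in \cite{BHM25}.

\begin{proposition}\label{prop:extract}
The $\h^q_\ba$ form a basis of $\Z[q][x_1,\ldots,x_n]$ over $\Z[q]$. The coefficient of $\h^q_\ba$ in a polynomial $f$ is $[x^\ba]f\Delta^q$.
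\end{proposition}
\begin{proof}
We have a basis because $\h^q_\ba$ is $x^\ba$ plus lexicographically larger terms of the same degree. The series $x_j^k/\prod_{i<j}(1-q_ix_i/x_j)$ differs from $h_k(q_1x_1,\ldots,q_{j-1}x_{j-1},x_j)$ only in negative powers of $x_j$. So $\h^q_\ba\Delta^q$ is a product of $n$ factors, where the $j$th involves only $x_1,\ldots,x_j$ and equals $x_j^{a_j}$ plus terms with negative powers of $x_j$. Examining $x_n,x_{n-1},\ldots,x_1$ in turn shows that its polynomial part is $x^\ba$.
\end{proof}

We recall some standard facts about key polynomials; see \cite{RS95}. Let $s_i$ exchange the indices $i$ and $i+1$, and let
\[
\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}}.
\]
This operator has $s_i$-invariant image and commutes with multiplication by $s_i$-invariants. The \newword{key polynomials} $\key_\bb$, for $\bb\in\Z^n$, form a basis for the Laurent polynomials. They satisfy $\key_\bb=x^\bb$ when $\bb$ is weakly decreasing, and
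\begin{equation}\label{eq:pi}
\pi_i\key_\bb=\begin{cases}\key_{s_i\bb}&\text{if }b_i\ge b_{i+1},\\ \key_\bb&\text{if }b_i\le b_{i+1}.\end{cases}
\end{equation}
Adding $1$ to every entry of $\bb$ multiplies $\key_\bb$ by $x_1\cdots x_n$. If every entry of $\bb'\in\Z^k$ is at least every entry of $\bb''$, then
\begin{equation}\label{eq:factor}
\key_{(\bb',\bb'')}=\key_{\bb'}(x_1,\ldots,x_k)\,\key_{\bb''}(x_{k+1},\ldots,x_n).
\end{equation}

\begin{lemma}\label{lem:negative}
If $\bb$ has a negative entry, then $\key_\bb\Delta$ has polynomial part zero.
\end{lemma}
\begin{proof}
We use the self-adjointness of $\pi_i$, as in \cite{FL09}. Put $u=x_i/x_{i+1}$. Then $(1-u)\pi_if=s_if-uf$, and $\Delta/(1-u)$ is $s_i$-invariant, so $\CT(\pi_i(f)\Delta)=\CT(f\Delta)$. It follows that
\[
\CT(\pi_i(f)\,g\,\Delta)=\CT(\pi_i(f)\,\pi_i(g)\,\Delta)=\CT(f\,\pi_i(g)\,\Delta).
\]
Each $\pi_i$ preserves $\Z[x_1^{-1},\ldots,x_n^{-1}]$. So for $\ba\in\N^n$ we have $[x^\ba]\key_\bb\Delta=\CT(x^\mu g\Delta)$, with $g$ in this ring and $\mu$ the weakly decreasing rearrangement of $\bb$. Every term of $x^\mu g\Delta$ has a negative power of $x_n$.
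\end{proof}

The next fact also appears in \cite{Ehr23}.

\begin{lemma}\label{lem:zero}
If $\bb\in\N^n$ and $\key_\bb=\sum_\ba C_\ba\h_\ba$, then $\key_{(0,\bb)}=\sum_\ba C_\ba\h_{(0,\ba)}$.
\end{lemma}
\begin{proof}
Apply $\pi_n,\pi_{n-1},\ldots,\pi_1$ in this order. The left side becomes $\key_{(0,\bb)}$. On the right, $\pi_i$ turns $h_{a_i}(x_1,\ldots,x_i)$ into $h_{a_i}(x_1,\ldots,x_{i+1})$, the other factors being $s_i$-invariant at that stage.
\end{proof}

\section{Broken Snakes}\label{sec:broken}

A \newword{cell} $(k,r)$ lies in column $k\in\Z$ and row $r$, with row 1 at the bottom. For $\ba\le\bb$ entrywise, let
\[
\bb/\ba=\{(k,r)\mid a_r<k\le b_r\}.
\]
As with skew shapes, $\ba$ and $\bb$ are part of the data. The leftmost cell in a row of $S=\bb/\ba$ is a \newword{head}. A cell $(k,r)\in S$ is \newword{attached} if $S$ contains a cell $(k,r')$ with $r'<r$ or a cell $(k-1,r')$ with $r'>r$. A head that is not attached is \newword{free}. We denote the numbers of attached and free heads by $\att(S)$ and $\free(S)$.

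\begin{definition}
We call $\bb/\ba$ a \newword{broken snake} if
\begin{enumerate}
\item[(P)] $r<s$ and $b_r\le b_s$ imply $a_r\le a_s$, and
\item[(T)] whenever two of its cells share a column, the upper one is a head.
\end{enumerate}
A broken snake is a \newword{snake} if it has exactly one free head, a \newword{horizontal strip} if it has no attached cell, and a \newword{vertical strip} if it has at most one cell in each row.
\end{definition}

Condition (P) is transitive and defines the key poset of \cite{AvW22}. Order all cells by reading columns from left to right, each from bottom to top. Two cells are weakly connected in Ehrhard's sense exactly when they are at most $n$ places apart in this \newword{reading order}. Hence the free heads are the first cells of the weakly connected components. For weak compositions our snakes are therefore the nonempty snakes of \cite[Def~7.3]{Ehr23}, and their sign there is $(-1)^{\att(S)}$.

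Our results in this section and the next rest on the following factorization. In it we also allow $a_1=c_1=-\infty$, in which case row 1 has no head.

\begin{lemma}\label{lem:factor}
There is a vector $\bc$ such that $\bb/\bc$ is a horizontal strip and $\bc/\ba$ is a vertical strip if and only if $\bb/\ba$ is a broken snake. In that case the possible sets $\bc/\ba$ consist of all the attached heads of $\bb/\ba$ together with any set of its free heads.
\end{lemma}
\begin{proof}
Write $S=\bb/\ba$, $H=\bb/\bc$ and $V=\bc/\ba$, and let $r<s$ be any two rows.

Suppose $H$ is horizontal and $V$ is vertical. Then $S$ satisfies (P), and $V$ consists of heads of $S$. Let $(k,r),(k,s)\in S$. If $(k,s)\in H$ then $(k,r)\in V$, so $c_r=k>c_s$. By (P) for $H$ we get $b_r>b_s\ge k$, making $(k+1,r)$ an attached cell of $H$. So in fact $(k,s)\in V$, which proves (T). Next let $(k,r)$ be a head of $S$ with $(k-1,s)\in S$. If $(k,r)\in H$ then $(k-1,s)\in V$, so $c_r=c_s$ and $a_r>a_s$, against (P) for $V$. Thus $V$ contains every attached head.

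Conversely, let $S$ be a broken snake and $V$ a set of heads that includes the attached ones. By (T),
\begin{equation}\label{eq:above}
\text{no cell of $H$ lies above a cell of $S$ in the same column.}
\end{equation}
If $(k,r),(k-1,s)\in H$, then $(k,r)$ is not a head of $S$. So $(k-1,r)\in S$, contradicting \eqref{eq:above}. Hence $H$ has no attached cell, and it remains to check (P) for $H$ and $V$.

If $b_r\le b_s$ but $c_r>c_s$, then $a_r\le a_s$ forces $a_r=a_s=c_s=c_r-1$. Now $(c_r,s)\in H$ lies above $(c_r,r)\in S$, contradicting \eqref{eq:above}. If $c_r\le c_s$ but $a_r>a_s$, then $a_r=c_r=c_s=a_s+1$ and $b_r>b_s$. Now $(c_r+1,r)\in H$ is a head of $S$ attached by $(c_s,s)$, contradicting the choice of $V$.
\end{proof}

\begin{lemma}\label{lem:pieri}
For $\bb\in\Z^n$ we have $\key_\bb\prod_j(1+z/x_j)=\sum_\ba z^{|\bb/\ba|}\key_\ba$, summed over vertical strips $\bb/\ba$.
\end{lemma}
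\begin{proof}
A vertical strip shortens, for each $v$, the lowest $m_v$ rows of length $v$, where $m_v$ is arbitrary. If $\bb$ is weakly decreasing, then \eqref{eq:factor} and the Schur case give
\[
\key_\ba=x^\bb\prod_v e_{m_v}(x_j^{-1}:b_j=v),
\]
and the identity follows. If $b_i>b_{i+1}$, then $\ba\mapsto s_i\ba$ matches the vertical strips of $\bb$ with those of $s_i\bb$, and always $a_i\ge a_{i+1}$. So $\pi_i$ carries the identity for $\bb$ to the identity for $s_i\bb$.
\end{proof}

\begin{theorem}\label{thm:broken}
For $\bb\in\Z^n$ and an indeterminate $q$ we have, as power series in $z$,
\[
\key_\bb\prod_{j=1}^n\frac{1-qz/x_j}{1-z/x_j}=\sum_{S}(-q)^{\att(S)}(1-q)^{\free(S)}z^{|S|}\key_\ba,
\]
summed over broken snakes $S=\bb/\ba$.
\end{theorem}
\begin{proof}
Let $G=\sum_\bc z^{|\bb/\bc|}\key_\bc$, summed over horizontal strips. By Lemmas \ref{lem:pieri} and \ref{lem:factor}, the right side equals $G\prod_j(1-qz/x_j)$. At $q=1$ the right side is $\key_\bb$, because a nonempty broken snake has a free head. Therefore $G=\key_\bb/\prod_j(1-z/x_j)$.
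\end{proof}

Differentiating at $q=1$ gives the Murnaghan--Nakayama rule.

\begin{corollary}
For $k\ge1$ we have $(x_1^{-k}+\cdots+x_n^{-k})\key_\bb=\sum_S(-1)^{\att(S)}\key_\ba$, summed over snakes $S=\bb/\ba$ with $k$ cells.
\end{corollary}

\section{The Deformed Key Expansion}\label{sec:main}

For $\bb\in\Z^n$ and $\ba\in\Z^{n-1}$, we say $\bb\to\ba$ is a \newword{step} if $\bb/(-\infty,\ba)$ is a broken snake. So a step removes all of row 1, which extends infinitely to the left, and $\ba$ lists the new lengths of the other rows. Its \newword{size} is $|\bb|-|\ba|$. It is \newword{trivial} if no other row is shortened. By (T) the new length of row $s$ is at least $\min(b_1,b_s)-1$, so there are finitely many steps from $\bb$. For instance, $(0,2,1)\to(1,0)$ has the free head $(1,3)$ and the attached head $(2,2)$.

\begin{definition}
A \newword{broken snake tabloid} $U$ of shape $\bb\in\Z^n$ is a sequence of steps $\bb=\bb^1\to\bb^2\to\cdots\to\bb^n\to\emptyset$. Its \newword{weight} $\wt(U)\in\Z^n$ is the list of their sizes. If $S_i$ is the broken snake of the $i$th step, then
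\[
\sgn_q(U)=\prod_{i<n}(-q_i)^{\att(S_i)}(1-q_i)^{\free(S_i)}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every $\bb\in\Z^n$ we have
\begin{equation}\label{eq:main}
\key_\bb\Delta^q=\sum_U\sgn_q(U)\,x^{\wt(U)},
\end{equation}
summed over broken snake tabloids of shape $\bb$. For $\bb\in\N^n$ we have
\[
\key_\bb=\sum_{U:\ \wt(U)\in\N^n}\sgn_q(U)\,\h^q_{\wt(U)}.
\]
\end{theorem}

The one missing ingredient is a branching rule.

\begin{lemma}\label{lem:branch}
For $u\in\Z$ and $\bb\in\Z^n$ we have
\[
\key_{(u,\bb)}(z,x_1,\ldots,x_n)=z^u\sum_\bc z^{|\bb/\bc|}\key_\bc(x_1,\ldots,x_n),
\]
summed over horizontal strips $\bb/\bc$ lying strictly right of column $u$.
\end{lemma}
\begin{proof}
Let $G$ be the right side and $P=\prod_j(1-z/x_j)$. Note that $P\Delta$ plays the role of $\Delta$ for the variables $z,x_1,\ldots,x_n$.

First take $u=0$ and $\bb\in\N^n$, so that the condition on columns says $\bc\in\N^n$. Theorem \ref{thm:broken} at $q=0$ gives
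\[
\key_\bb=PG+P\sum_{\bc\notin\N^n}z^{|\bb/\bc|}\key_\bc,
\]
summed over the remaining horizontal strips. By Lemma \ref{lem:negative}, $GP\Delta$ has the same polynomial part as $\key_\bb\Delta$. So does $\key_{(0,\bb)}P\Delta$, by Lemma \ref{lem:zero} and Proposition \ref{prop:extract}. The same proposition now gives $G=\key_{(0,\bb)}$. Adding a constant to all entries proves the lemma whenever $u\le\min\bb$.

Next let $\bb$ be weakly decreasing, and write $\bb=(\bb',\bb'')$ where $\bb'$ consists of the entries greater than $u$. The vectors in the sum are $(\bc',\bb'')$, where $\bb'/\bc'$ is a horizontal strip and all entries of $\bc'$ are at least $u$. By \eqref{eq:factor}, this reduces to the first case.

In general, $\bb/\bc$ lies right of column $u$ exactly when $\sum_j\min(c_j,u)=\sum_j\min(b_j,u)$. Let $R$ be the linear map that fixes the $\key_\bc$ satisfying this equation and kills the others, so that $G=z^uR(\key_\bb/P)$. The equation is unchanged by rearranging $\bb$ or $\bc$. So $R$ is the same for all rearrangements of $\bb$, and it commutes with each $\pi_i$ by \eqref{eq:pi}. Applying the $\pi_i$ to the weakly decreasing case finishes the proof.
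\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition in Lemma \ref{lem:branch} says precisely that $(u,\bb)/(-\infty,\bc)$ is a horizontal strip. So Lemmas \ref{lem:branch}, \ref{lem:pieri} and \ref{lem:factor} give
\[
\key_\bb\prod_{j>1}(1-q_1x_1/x_j)=\sum_{\bb\to\ba}(-q_1)^{\att(S)}(1-q_1)^{\free(S)}x_1^{|\bb|-|\ba|}\key_\ba(x_2,\ldots,x_n),
\]
where $S=\bb/(-\infty,\ba)$. Iterating proves \eqref{eq:main}, and the second formula follows from Proposition \ref{prop:extract}.
\end{proof}

Let us recover the two known cases. If $\bb$ is weakly increasing, a step chooses weakly increasing new lengths with $b_{s-1}-1\le a_s\le b_s$ for $s\ge2$. The head of row $s$ is attached exactly when $a_s=b_{s-1}-1$. Adding a staircase to each $\bb^i$ turns the tabloids into strict Gelfand--Tsetlin patterns, and turns \eqref{eq:main} into Tokuyama's formula.

Now let $\bb\in\N^n$ be arbitrary and set every $q_i=1$. Only steps with no free head survive. If such a step is nontrivial, then its first head in reading order lies above row 1, so some new length is smaller than the length of row 1. Suppose some $\bb^i$ has a negative entry, and take the last such $i$. That entry must be the first one and the $i$th step must be trivial, so $\wt(U)_i<0$. Thus $\wt(U)\in\N^n$ exactly when all the $\bb^i$ are nonnegative, and in that case a first row of length zero is always removed trivially. These are Ehrhard's \newword{special snake tabloids} \cite[Def~7.5]{Ehr23}, and Theorem \ref{thm:main} becomes his formula
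\begin{equation}\label{eq:ehrhard}
\tilde K^{-1}_{\ba\bb}=[x^\ba]\key_\bb\Delta=\sum_{\wt(U)=\ba}\sgn(U).
\end{equation}

\section{Cancellation-Free Shapes}\label{sec:cancel}

From now on a tabloid is a special snake tabloid, and a \newword{move} is a step between weak compositions with no free head. The sign of a move is $-1$ raised to the number of rows it shortens besides the first. A shape is \newword{cancellation-free} if any two of its tabloids with the same weight have the same sign. Empty rows do not affect (P), (T) or attachment, so deleting zero parts does not change this property. We do so freely.

Weakly increasing shapes are cancellation-free. Let $\bb$ be any other shape with positive parts, and let $c$ be the largest part that has a strictly larger part somewhere before it. Call a part \newword{short} if it is at most $c$ and \newword{long} otherwise. The long parts, in order, satisfy $d_1\le\cdots\le d_\ell$. Put
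\[
\delta_i=d_i+i,\qquad g=\min_{i<\ell}(\delta_{i+1}-\delta_i),
\]
with $g=\infty$ if $\ell=1$. Let $k_p$ be the number of short parts after $d_p$, with $k_p=0$ for $p>\ell$, and let $m$ be the largest index with $k_m>0$. An index $p$ is \newword{critical} if $d_p$ directly follows a short part and $k_p\ge2$.

\begin{theorem}\label{thm:classify}
Such a shape $\bb$ is cancellation-free if and only if all of the following hold.
\begin{enumerate}
\item[(A)] The short parts weakly increase, and those before $d_m$ equal $1$.
\item[(B)] $g>k_2$.
\item[(C)] If $c\ge2$, then $d_1\ge c+m-1$.
\item[(D)] If $c\ge2$ and there is a critical index, then $m=1$ and all short parts after $d_1$ equal $c$.
\item[(E)] If $p$ is critical, then $g\ge k_p$ and no $i$ satisfies $c<\delta_i-p<c+k_p$.
\end{enumerate}
\end{theorem}

The last two conditions matter only when some part equals 1.

\begin{corollary}
A shape with all parts at least $2$ is cancellation-free if and only if either $b_2\le\cdots\le b_n$, or
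\[
\bb=(d_1,\ldots,d_m,c_1,\ldots,c_k,d_{m+1},\ldots,d_\ell)
\]
with $m\ge2$, $k\ge1$, $c_1\le\cdots\le c_k\le d_1-m+1$, and $d_{i+1}-d_i\ge k$ for all $i<\ell$.
\end{corollary}

For example, $(3,5,2,2,7)$ is cancellation-free and $(3,5,2,2,6)$ is not.

We prepare for the proof by describing the relevant moves. A \newword{split} shape has its rows labelled long or short so that each kind weakly increases and no short part exceeds the first long part $d_1$. We keep the notation $d_i$ and $\delta_i$. When row 1 is long, let $M(i,v)$ denote any operation that removes row 1, changes the lengths of the other long rows to
\[
d_1-1,\ldots,d_{i-1}-1,d_{i+1},\ldots,d_\ell,
\]
and takes one cell from each of $v$ short rows, leaving the short rows weakly increasing. It has size $\delta_i-1+v$ and sign $(-1)^{i-1+v}$. It deletes $\delta_i$ from the list $\delta$ and lowers the other entries by 1.

\begin{lemma}\label{lem:moves}
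Let $\bb$ be split with row $1$ long. Any $M(i,v)$ satisfying \textup{(P)} is a move, and \textup{(P)} is automatic if $d_1$ exceeds every short part. There are no other moves if $d_1$ exceeds every short part, or if no short part follows $d_2$.
\end{lemma}
\begin{proof}
In $M(i,v)$ the head of a short row lies above row 1. The head of the $j$th long row, for $2\le j\le i$, lies above the last cell of the previous long row. Its remaining cells lie right of column $d_{j-1}$, which no lower row passes. So (T) holds and no head is free. If $d_1$ exceeds every short part, then the new long lengths are at least every short length, giving (P).

Now take any move under either of the last hypotheses. By (T) each short row loses at most one cell, and by (P) both kinds of row remain weakly increasing. Suppose the $j$th long row has a head in column $k$. If it is attached from below, then $k\le d_{j-1}$. Otherwise it is attached by a higher cell in column $k-1$, which by (P) is in a short row. We are then under the first hypothesis, so again $k\le d_1\le d_{j-1}$. By (P) the previous long row loses its cells in columns $k,\ldots,d_{j-1}$, and (T) forces $k=d_{j-1}$. So the move is some $M(i,v)$.
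\end{proof}

Taking no short rows, we see that a tabloid of weakly increasing shape $\bb$ and weight $\ba$ has $\{a_j+j\}=\{b_j+j\}$. Hence
\begin{enumerate}
\item[(W)] among tabloids of weakly increasing shape, the weight determines both the shape and the tabloid.
\end{enumerate}

\begin{lemma}\label{lem:ones}
Let $\bb'$ be split with row $1$ long, and let its short parts be one or more copies of $c<d_1$. Obtain $\hat\bb$ from $(c+1,\bb')$ by deleting the first $c$. For $t\ge1$, the shape $\bb=(1^t,\bb')$ is cancellation-free if and only if $\bb'$ and $\hat\bb$ are.
\end{lemma}
\begin{proof}
We sort the moves of $\bb$ into three kinds. A move of the first kind stays within the first $t$ rows. It is determined by its size $t'\le t$ and leaves $(1^{t-t'},\bb')$.

In any other move, the first cell outside those rows in reading order must be attached by one of them, so it is in column 1. Its row is emptied, and by (P) so are the first $t$ rows. The moves of the second kind empty row $t+1$. They are the moves of $\bb'$ with $t$ cells added.

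In a move of the third kind no long row is emptied, so the first short row of $\bb'$ is. Call it row $r$. Then (T) forces the later short rows to lose at most one cell each. It also forces row $t+1$, and by (P) every long row, to keep at least $c$ cells. Given this, the heads of short rows are attached. So are any heads in column $c+1$, since by (P) the lowest of them is in row $t+1$ and is attached by $(c,r)$. Heads further right can be attached only by long rows. These are exactly the constraints on a move of $\hat\bb$. So the moves of the third kind correspond to the moves of $\hat\bb$, with the same results up to fixed empty rows. The sizes differ by $t-1$ and the signs by $(-1)^t$.

The weight $\ba$ of a tabloid reveals the kind of its first move. The three cases are $a_1\le t$, then $a_1>t$ with $a_{t+1}=0$, and $a_1>t$ with $a_{t+1}>0$. The lemma follows by induction on $t$.
\end{proof}

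\begin{lemma}\label{lem:inherit}
A cancellation-free shape with positive parts stays cancellation-free after making a move, deleting a part larger than all later parts, or deleting the first part equal to $1$. In particular its consecutive subsequences are cancellation-free.
\end{lemma}
\begin{proof}
In each case we extend all tabloids of the smaller shape in a way that changes weights and signs uniformly. In the first case, prepend the move. In the second, leave the extra row untouched until its turn and then remove it trivially. Condition (P) holds because this row is longer than all later rows. In the third case we may assume the part is not $b_1$, and we add its cell to the first move. This cell is attached, all cells above it are heads, and (P) holds because all earlier parts exceed 1.
\end{proof}

\begin{lemma}\label{lem:obstruct}
The following shapes with positive parts are not cancellation-free:
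\begin{enumerate}
\item $(x,y,z)$ with $x\ge y>z$;
\item $(x,y,E,z)$ with $2\le x\le z<y$, where $E$ is a possibly empty list of parts less than $x$;
\item $(1,y,z^j,w)$ with $z<w<y$ and $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E'$ be $E$ with each $x-1$ lowered to $x-2$, and let $F=(0,(z-1)^{j-1})$. Each line below shows two sequences of moves from the corresponding shape. They have equal sizes, the same result, and opposite total signs.
\begin{align*}
&\to(y,z-1)\to(z-1), &&\to(y-1,z)\to(z-1);\\
&\to(x-1,E,z)\to(E',x-2), &&\to(z,E,x-1)\to(E',x-2);\\
&\to(z,F,w-1)\to(F,z-1), &&\to(w,F,z-1)\to(F,z-1).
\end{align*}
Complete both sequences by trivial moves.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $\bb$ be cancellation-free with positive parts. If $i<j<k$, $b_i\ge2$ and $b_j>b_k$, then $b_k<b_i<b_j$.
\end{lemma}
\begin{proof}
Take a counterexample with the fewest parts. By Lemma \ref{lem:inherit} we have $i=1$, $k=n$, and $b_1,\ldots,b_{n-1}\ge2$. If $j>2$, minimality gives $b_n<b_2<b_j$, so the indices $1,2,n$ also violate the claim. We may therefore take $j=2$.

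No $r>2$ has $b_r\ge b_2$, since the last such part could be deleted. For $2<r<n$, minimality applied to $(b_1,\ldots,b_r)$ then gives $b_r<b_1<b_2$. So either $b_1\ge b_2$ and $n=3$, or $b_1\le b_n$ and the parts $b_3,\ldots,b_{n-1}$ are less than $b_1$. Both contradict Lemma \ref{lem:obstruct}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:classify}]
Let $\bb$ be cancellation-free. We use Lemma \ref{lem:inherit} throughout.

(A) Choose $r<s$ with $b_r>b_s=c$, and suppose $b_j>b_k$ are short with $j<k$. Lemma \ref{lem:triple} fails for the indices $r,j,k$ if $r<j$, and for $j,r,s$ if $j<r$. So the short parts weakly increase, and the last one is $c$. Applying Lemma \ref{lem:triple} with $d_m$ and this last short part shows that every short part before $d_m$ is 1.

(B) Suppose $g=\delta_{i+1}-\delta_i\le k_2$. Then $d_1<d_2$ by Lemma \ref{lem:triple}. Delete the 1's before $d_2$, leaving $k_2$ short rows. Compare
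\[
M(i,k_2)\text{ then }M(i,0)\qquad\text{with}\qquad M(i+1,k_2-g)\text{ then }M(i,g),
\]
where the second sequence shortens the first $k_2-g$ short rows and then the others. They have equal sizes, the same result, and opposite signs. The first operations are moves by Lemma \ref{lem:moves}. After them, row 1 has length at least $c$ and the other long rows have length at least $d_2-1>c$. At the end, long rows have length at least $c-1$ and short rows at most $c-1$. So the second operations satisfy (P) and are moves as well, a contradiction.

(C) Suppose $c\ge2$ and $d_1-c\le m-2$. Delete all 1's and apply $M(2,0)$ a total of $d_1-c$ times. The result has the subsequence $(c,d_m,c)$, contradicting Lemma \ref{lem:triple}.

(D) Let $p$ be critical, so that the part before $d_p$ is 1. Suppose the short parts after $d_p$ are not all equal, and begin with $z^j,w$ where $z<w$. Take the consecutive subsequence from that 1 to $w$, and delete its long parts other than $d_p$ from right to left. This gives $(1,d_p,z^j,w)$, contradicting Lemma \ref{lem:obstruct}. So all short parts after $d_p$ equal $c$.

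Now suppose $c\ge2$ and $m\ge2$. By (A) these copies of $c$ all follow $d_m$. If $p<m$, then Lemma \ref{lem:ones} applied to the suffix $(1,d_p,\ldots)$ shows that $(c+1,d_p,\ldots,d_m,c^{k_p-1},\ldots)$ is cancellation-free, against (C). If $p=m$, take the suffix starting at $d_{m-1}$ and make the move $M(1,1)$ that shortens the first $c$. The result has the consecutive subsequence $(1,d_m,c-1,c)$, against Lemma \ref{lem:obstruct}.

(E) If $p=1$ is critical, Lemma \ref{lem:ones} shows that $\hat\bb$ is cancellation-free. Its data satisfy
\begin{equation}\label{eq:hat}
\hat\delta=(c+2,\delta_1+1,\ldots,\delta_\ell+1),\qquad \hat k_2=k_1-1.
\end{equation}
So (B) for $\hat\bb$ says $g\ge k_1$ and $\delta_1-1\ge c+k_1$. This is equivalent to (E) for $p=1$.

If $p\ge2$ is critical, then $g>k_2\ge k_p$. Suppose $c<\delta_i-p<c+k_p$. As $\delta_p-p>c$, we may take $i\le p$. Remove in order all rows before the 1 that precedes $d_p$, using $M(2,0)$ at the long rows numbered $i,\ldots,p-1$ and trivial moves elsewhere. This leaves $(1,\delta_i-p,\ldots)$ with the later parts unchanged, contradicting the case $p=1$.
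\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:classify}]
Assume (A)--(E). We use induction on the number of positive parts. By (C), the following cases are exhaustive.

\emph{Case 1: no short part precedes $d_m$, and $d_1\ge c+m-1$.} Before the $j$th move, for $j\le m$, the first row has length at least $c+m-j$. When $j=m$, no short row follows the second long row. So Lemma \ref{lem:moves} describes the first $m$ moves. By (P) they leave a weakly increasing shape, and by (W) the weight determines that shape and all later moves. If $m=1$, this determines the first move too. If $m\ge2$, the $j$th move has size $\delta_i-j+v$ for some $i$ and some $0\le v\le k_2<g$. So the weight determines each $i$ and $v$, and therefore the sign.

\emph{Case 2: $c=1$.} Here (A), (C) and (D) are automatic.

If $b_1=1$, we apply Lemma \ref{lem:ones}. The shape $\bb'$ inherits (B) and (E). The shape $\hat\bb$ is weakly increasing if $k_1=1$. Otherwise it satisfies (B), by \eqref{eq:hat} and (E) for $p=1$. Its critical indices have the form $p+1$ with $p\ge2$ critical in $\bb$ and $\hat k_{p+1}\le\min(k_p,\hat k_2)$. So \eqref{eq:hat} gives (E) for $\hat\bb$ as well.

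If $b_1=d_1$, the first move is the operation $M(i,v)$ that empties the first $v$ short rows. Let $t=k_1-k_2$ be the number of 1's directly after $d_1$. In the weight, the first entry is followed by a run of exactly $v$ zeros if $v<t$, and of at least $t$ zeros otherwise. So the weight either determines $v$ or confines it to $[t,t+k_2]$. By (B), the size $\delta_i-1+v$ then determines the move. It now suffices to show that the resulting shape is weakly increasing or satisfies (B) and (E).

It is weakly increasing if $k_2=0$, so assume $g>k_2\ge1$. The move does not decrease $g$, and every new $k_p$ is at most the old $k_2$. This gives (B) and the first half of (E). The surviving $\delta_j$ and the indices of the long rows drop by the same amount, so the second half of (E) persists at rows that were already critical. A new critical row can arise only if the second long row is cut to length 1 and so becomes short. Then $\delta_1=3$, and the row in question is the third long row of $\bb$. For $j\ge2$ we have $\delta_j-3\ge g>k_2$, so that row remains long and satisfies (E).

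\emph{Case 3: $c\ge2$ and some short part precedes $d_m$.} By (A) and (D),
\[
\bb=(d_1,\ldots,d_{p-1},1^t,d_p,\ldots,d_m,c^k,d_{m+1},\ldots,d_\ell),
\]
where $t\ge1$, $p\le m$, and either $k=1$ or $m=1$.

If $p=1$, we apply Lemma \ref{lem:ones}. The shape $\bb'$ falls under Case 1. The shape $\hat\bb$ is weakly increasing if $k=1$. Otherwise $m=1$, and $\hat\bb=(c+1,d_1,c^{k-1},d_2,\ldots)$ falls under Case 1 by \eqref{eq:hat} and (E).

If $p\ge2$, then $k=1$. By (C), Lemma \ref{lem:moves} describes the first $p-1$ moves. Suppose they empty $V$ of the 1's in total and take $e$ cells from the part $c$. Then $V$ is the number of initial zeros among entries $p,\ldots,p+t-1$ of the weight. If $p=2$, the first move has size $\delta_i-1+V+e$ with $e\le1<g$, which determines $i$ and $e$. If $p\ge3$, each of these moves has $v\le t+1=k_2<g$, so the sizes determine every $i$ and $v$, and hence $e$. Either way, the weight determines the total sign of these moves and the resulting shape
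\[
(1^{t-V},d'_1,\ldots,d'_{m-p+1},c-e,d'_{m-p+2},\ldots).
\]
Here the $d'_j$ strictly increase and $d'_1\ge d_1-p+1\ge c+m-p$. After deleting zeros, this shape is weakly increasing, or it satisfies (A)--(C) and has no critical index. So it is cancellation-free by induction.
\end{proof}

\section{The Complexity of Cancellation}\label{sec:complexity}

We now ask whether any formula can avoid cancellation for all shapes. Compositions are encoded in unary. Recall that a function is in $\SP$ if it counts objects of polynomial size that can be recognized in polynomial time, and that $\GapP$ consists of the differences of such functions \cite{FFK94}. A language is in $\mathsf{PP}$ if it is the set where a $\GapP$ function is positive, and in $\mathsf{UP}$ if its indicator function is in $\SP$.

By a \newword{cancellation-free rule} for $f$ we mean an expression $f=f_+-f_-$ with $f_\pm\in\SP$ and $f_+f_-=0$. This covers every signed sum over efficiently recognizable objects of polynomial size, with efficiently computable signs, in which opposite signs never occur together. By \eqref{eq:ehrhard}, the function $\tilde K^{-1}_{\ba\bb}$ is in $\GapP$.

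\begin{theorem}\label{thm:gap}
For every $f\in\GapP$ there is a polynomial time map $w\mapsto(n,\ba,\bb)$ such that $\ba\in\N^n$, $\bb\in\{n,n+1\}^n$ and $\tilde K^{-1}_{\ba\bb}=f(w)$.
\end{theorem}

The spread of the parts cannot be reduced, since a constant $\bb$ is weakly increasing. Our proof passes through the \newword{graph polynomial} \cite{AT92} of a loopless multigraph $G$ on $\{1,\ldots,\nu\}$. This is the product $P_G$ of the factors $z_u-z_v$ over the edges $uv$ with $u<v$.

\begin{lemma}\label{lem:graph}
Given $G$, $\gamma\in\Z^\nu$ and $\varepsilon=\pm1$, one can compute in polynomial time $\ba\in\N^n$ and $\bb\in\{n,n+1\}^n$ with $\tilde K^{-1}_{\ba\bb}=\varepsilon[z^\gamma]P_G$.
\end{lemma}
\begin{proof}
We may assume that $0\le\gamma_v\le\deg v$ for all $v$ and that $|\gamma|$ is the number of edges. Otherwise the coefficient is zero, and we take $\ba=(0,4)$ and $\bb=(2,2)$.

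Let $H_v$ list the half-edges at $v$. Identify the positions $1,\ldots,n$ with the entries of
\[
H_1,l_1,r_1,H_2,l_2,r_2,\ldots,H_{\nu-1},l_{\nu-1},r_{\nu-1},H_\nu,
\]
where $l_v,r_v$ are new symbols. Pair the two halves of each edge, and pair $l_v$ with $r_v$. Number the pairs $1,\ldots,n/2$, and put $\alpha_j=2i$ when $j$ is in the $i$th pair. Cut the list after each $l_v$ to form $\nu$ blocks. Let $J$ consist of the last $\gamma_v+1$ positions of block $v$ for each $v<\nu$, and the last $\gamma_\nu$ positions of block $\nu$. Then $|J|=n/2$. With $\mathbf 1_J$ the indicator vector, define
\[
\bb=(n,\ldots,n)+\mathbf 1_J,\qquad a_j=n+\alpha_j-j.
\]

Write $I\le J$ if $|I|=|J|$ and every initial segment of positions contains at least as many elements of $I$ as of $J$. The one-column case of Kohnert's rule \cite{Koh91} says $\key_{\mathbf 1_J}=\sum_{I\le J}x^{\mathbf 1_I}$. The Vandermonde identity says $\Delta=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_jx_j^{\sigma(j)-j}$. So \eqref{eq:ehrhard} gives
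\[
\tilde K^{-1}_{\ba\bb}=\sum_{I\le J}\sgn(\alpha-\mathbf 1_I),
\]
where a word that is not a permutation has sign zero. The word $\alpha-\mathbf 1_I$ is a permutation exactly when $I$ takes one position from each pair. Its sign is then $\varepsilon_0(-1)^L$, where $L$ counts the pairs from which $I$ takes the later position. The sign $\varepsilon_0$ is easily computed and does not depend on $\gamma$.

Within a block, the surplus of $I$ over $J$ on initial segments first weakly increases and then weakly decreases. So $I\le J$ need only be tested at the ends of blocks. Put $\Sigma_v=\sum_{u\le v}(|I\cap H_u|-\gamma_u)$. For $v<\nu$ the test says $\Sigma_v\ge0$ if $l_v\in I$, and $\Sigma_v\ge1$ if $r_v\in I$. These two choices have opposite signs, so together they contribute $1$ if $\Sigma_v=0$ and $0$ otherwise. What remains is the signed number of ways to choose one end of each edge so that each $v$ is chosen $\gamma_v$ times. Thus $\tilde K^{-1}_{\ba\bb}=\varepsilon_0[z^\gamma]P_G$.

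To control the sign, first add an isolated edge to $G$. Giving its ends the exponents $(1,0)$ or $(0,1)$ multiplies the coefficient by $1$ or $-1$, and both choices have the same $\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By the standard simulation of a verifier, one can build in polynomial time a circuit of NAND gates such that $f(w)=\sum_y(-1)^{y_1}$, summed over the accepted inputs $y$. We may assume every input feeds some gate. For a gate with inputs $y,y'$ and output $y''$, introduce a new variable $s$ and the equation
\[
y+y'+2y''+s=3.
\]
Over $\{0,1\}$ this forces the correct output and determines $s$. Add an equation setting the output of the circuit to 1. If the resulting system has columns $A_1,A_2,\ldots$ and right side $\beta$, then
\[
f(w)=[z^\beta]\,(1-z^{A_1})\prod_{j\ge2}(1+z^{A_j}).
\]
Homogenizing with a new variable $z_0$ makes $f(w)$ a single coefficient of a product of binomials $z_0^{|A_j|}\pm z^{A_j}$.

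Call a polynomial \emph{graphic} if, up to a known sign, it is the coefficient of a monomial in auxiliary variables in a product of differences of distinct variables. Products of graphic polynomials are graphic, using disjoint auxiliary variables, and so are their coefficients. For monomials $N,N'$ not involving $t$ we have
\begin{align*}
[t]\,(Nt\pm N')(u-t)&=Nu\mp N',\\
[s^2t^2]\,(s-t)(s+t)(s-u)(s-u')(t-v)(t-v')&=uu'-vv',\\
[t]\,(Nt-N')(uu'-tv)&=Nuu'+N'v.
\end{align*}
The first identity changes the sign in a graphic binomial, and in particular shows that $s+t$ is graphic. The second gives binomials of degree two, and the third raises the degree by one. So $N\pm N'$ is graphic, with $O(d)$ factors, whenever $N$ and $N'$ are coprime monomials of the same degree $d\ge1$. We have thus computed $G$, $\gamma$ and $\varepsilon$ with $f(w)=\varepsilon[z^\gamma]P_G$, and Lemma \ref{lem:graph} applies.
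\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item The coefficients $\tilde K^{-1}_{\ba\bb}$ have a cancellation-free rule.
\item Some $\SP$ function equals $|\tilde K^{-1}_{\ba\bb}|$ whenever $\bb\in\{n,n+1\}^n$.
\item $\mathsf{UP}=\mathsf{PP}$.
\end{enumerate}
In particular, there is no cancellation-free rule unless the polynomial hierarchy collapses to $\mathsf{NP}$.
\end{corollary}
\begin{proof}
Given Theorem \ref{thm:gap}, this is a closure argument of the kind introduced by Ogiwara and Hemachandra \cite{OH93}. Statement (1) implies (2) by taking $f_++f_-$.

Assume (2). By Theorem \ref{thm:gap}, $|f|\in\SP$ for every $f\in\GapP$. Then $F=|f|-|f-1|+1$ is in $\GapP$, and it equals 2 where $f>0$ and 0 elsewhere. So $F=|F|$ is in $\SP$. Counting unordered pairs of distinct objects puts the indicator function $\binom F2$ in $\SP$. Thus $\mathsf{PP}\subseteq\mathsf{UP}$, and the reverse inclusion always holds.

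Assume (3). For either choice of sign, the triples $(\ba,\bb,j)$ with $1\le j\le\pm\tilde K^{-1}_{\ba\bb}$, where $j$ is written in binary, form a language in $\mathsf{PP}$. Its indicator function is therefore in $\SP$. Summing over $j$ shows that $f_\pm=\max(\pm\tilde K^{-1}_{\ba\bb},0)$ is in $\SP$, which gives (1).

Finally, (3) implies $\mathsf{coNP}\subseteq\mathsf{PP}=\mathsf{UP}\subseteq\mathsf{NP}$, and this collapses the hierarchy.
\end{proof}

\end{document}
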